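\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\HC}{\mathbf{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\angles}[1]{\langle #1 \rangle}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Convergence of $p$-adic zeta integrals without asymptotics}
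\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.-W.\ Li proved that the $p$-adic zeta integrals attached to an affine embedding of a wavefront spherical space converge when the parameter is sufficiently positive. His argument rests on toroidal compactifications and on the asymptotic theory of Sakellaridis and Venkatesh. We give a short proof which needs neither. A pivoting argument with a single Borel eigenfunction writes each point $x$, up to bounded factors, as a word of length $O(\log\|x\|)$ in finitely many anti-dominant elements. Coefficients of admissible representations are then computed by words of the same length in finitely many matrices. Hence they grow polynomially, and convergence follows.
\end{abstract}

\section{Introduction}

Local zeta integrals pair the coefficients of a representation with test functions on a space which has a boundary. The coefficients may blow up near the boundary, and a complex power of its equation is inserted to compensate. The first thing to prove in any such theory is that a large enough power does compensate. This article gives an elementary proof in the non-Archimedean framework of \cite{Li15}.

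\subsection{Review of prior works}

\paragraph{Zeta integrals on spherical embeddings.}
Following the global ideas of Sakellaridis \cite{Sak12}, Li \cite{Li15} attaches local zeta integrals to affine spherical embeddings $X^+ \hookrightarrow X$. They include those of Tate and Godement--Jacquet, and those of the doubling method. The main general theorem of that work, \cite[Corollary 5.3.7]{Li15}, is their convergence over a $p$-adic field when $X^+$ is wavefront.

Its proof starts from Luna--Vust theory and the Cartan decomposition of \cite{SV17}, which is refined by means of two compatible smooth toroidal embeddings. A cellular decomposition of polyhedra cuts the domain of integration into pieces. Each piece is carried to a boundary degeneration by the exponential map. There the asymptotics theorem \cite[Theorem 5.1.2]{SV17}, extended to densities, and the finiteness of multiplicities reduce the integrand to characters times polynomials. The later article \cite{Li20} follows the same route.

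\paragraph{Growth of coefficients.}
Over the real numbers, Li \cite{Li18} deduces convergence on essentially symmetric spaces from a growth estimate of Kr\"otz, Sayag and Schlichtkrull \cite{KSS14}. We adopt this plan. On $p$-adic symmetric spaces, Lagier \cite{La08} and Kato--Takano \cite{KT08} compare generalized coefficients with ordinary ones, by combining an open orbit with the contracting action of a torus. The same mechanism underlies the wavefront lemma of \cite{EM93} and \cite[\S 5.3]{SV17}. Our Lemma \ref{prop:Hecke} is a form of this known argument, joined to a standard computation with Hecke operators \cite[\S 4.1]{Ca95}.

\paragraph{Cartan decompositions.}
To apply that argument at every point, one needs a Cartan decomposition. For symmetric spaces see \cite{BO07, DS11}. For spherical varieties see \cite[\S 2.3]{Sak12}, \cite[Lemma 5.3.1]{SV17} and \cite{KK16}, where it is obtained through compactifications. We need in addition a bound for the torus part, and we prove both at once, working inside $X^+$. This direct proof (Proposition \ref{prop:Cartan}) is the main contribution of the article. It borrows two classical devices, which we reprove in the cases needed. One is the Local Structure Theorem of \cite{BLV86}, with Knop's proof by a moment map \cite[\S 2]{Kn94}. The other is the construction of invariant valuations from generic translates of a curve \cite{LV83}.

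\subsection{Main result}

Throughout the article we fix
\begin{itemize}
	\item a non-Archimedean local field $F$ of characteristic zero;
	\item a split connected reductive $F$-group $G$;
	\item an affine spherical $G$-variety $X$ over $F$, with open $G$-orbit $X^+$;
	\item $G$-eigenfunctions $f_1, \ldots, f_r \in F[X]$ such that $X^+ = \{f_1 \cdots f_r \neq 0\}$.
\end{itemize}
Such $f_i$ are provided by \cite[Axiom 2.4.3]{Li15}. Note that $X^+$ is affine. For $\lambda \in \CC^r$ put $|f|^\lambda := \prod_i |f_i|^{\lambda_i}$. Let $C^\infty(X^+)$ and $L^2(X^+)$ denote the spaces of smooth and of square-integrable half-densities on $X^+(F)$. For a smooth representation $(\pi, V_\pi)$ of $G(F)$, put $\mathcal{N}_\pi := \Hom_{G(F)}(\pi, C^\infty(X^+))$.

\begin{theorem}\label{prop:main}
	Assume that $X^+$ is wavefront, and let $\pi$ be admissible of finite length. There is a real number $\kappa$, depending only on $\pi$ and the data above, with the following property. Let $\varphi \in \mathcal{N}_\pi$ and $v \in V_\pi$, and suppose $\Re(\lambda_i) \geq \kappa$ for all $i$. Then $|f|^\lambda \varphi(v)$ is square-integrable over $C \cap X^+(F)$ for every compact $C \subset X(F)$. Consequently
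	\[ Z_{\lambda, \varphi}(v \otimes \xi) := \int_{X^+(F)} |f|^\lambda \varphi(v)\, \xi \]
	converges absolutely for every $\xi \in L^2(X^+)$ whose support has compact closure in $X(F)$.
\end{theorem}

The Schwartz spaces of \cite[Axiom 4.4.1]{Li15} consist of such $\xi$, by conditions (F3) and (S2) there. So Theorem \ref{prop:main} contains \cite[Corollary 5.3.7]{Li15}, with a range of convergence independent of $\varphi$, $v$ and $\xi$. Rational continuation and functional equations are separate questions, which we do not discuss.

\subsection{Structure of this article}

In \S\ref{sec:geometric} we prove the Cartan decomposition with a bound on the torus part. In \S\ref{sec:analytic} we deduce that coefficients and volumes grow polynomially. Theorem \ref{prop:main} follows in \S\ref{sec:convergence}. No result of \cite{Li15} or \cite{SV17} is used.

\subsection{Conventions}\label{sec:conventions}

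\paragraph{Fields and groups.}
Let $\varpi$ be a uniformizer of $F$, with $|\varpi| = q^{-1}$, and write $\log = \log_q$. Fix a Borel subgroup $B = AU$ of $G$, with $A$ a split maximal torus, and let $U^-$ be opposite to $U$. A cocharacter $\eta$ of $A$ is \emph{anti-dominant} if $\angles{\alpha, \eta} \leq 0$ for all positive roots $\alpha$. Groups act on varieties from the right, and on functions by $(g\psi)(x) = \psi(xg)$.

\paragraph{Spherical varieties.}
Let $\Xi \subset X^*(A)$ be the lattice of weights of rational $B$-eigenfunctions on $X^+$. As $B$ has an open orbit, an eigenfunction is determined up to a scalar by its weight. Put $\mathcal{Q} := \Hom(\Xi, \Q)$, and write $\eta \mapsto \bar{\eta}$ for the restriction map $X_*(A) \otimes \Q \to \mathcal{Q}$. A $G$-invariant $\Q$-valued valuation of $\bar{F}(X^+)$, trivial on $\bar{F}^\times$, defines an element of $\mathcal{Q}$ by evaluation on eigenfunctions. These elements form the valuation cone $\mathcal{V}$. The space $X^+$ is \emph{wavefront} if $\mathcal{V}$ is the image of the anti-dominant chamber.

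\paragraph{Norms.}
Choose a finite-dimensional $G$-submodule of $F[X]$ which generates this algebra. Let $\mathcal{E}$ consist of a basis of it together with $(f_1 \cdots f_r)^{-1}$, so that $\mathcal{E}$ generates $F[X^+]$. For $x \in X^+(F)$ put
\[ \|x\| := \max \bigl( \{q\} \cup \{ |\psi(x)| : \psi \in \mathcal{E} \} \bigr) \in \{q, q^2, \ldots\}. \]
Every $\psi \in F[X^+]$ satisfies $|\psi(x)| \leq \|x\|^c$ for some $c$. We write $\lesssim$ for an inequality up to a factor independent of $x$. Since $\mathcal{E}$ spans a $G$-submodule, $\|xg\| \lesssim \|x\|$ for each fixed $g \in G(F)$.

\paragraph{Standard facts.}
Besides highest weight theory and the Zariski density of $G(F)$ in $G$, we use the following.
\begin{enumerate}
	\item[(a)] Orbits of a unipotent group on an affine variety are closed \cite[Proposition 4.10]{Bo91}.
	\item[(b)] A non-empty rational polyhedron $\{a : \angles{\sigma_i, a} \geq c_i \text{ for all } i\}$ is the sum of a bounded set and the cone $\{a : \angles{\sigma_i, a} \geq 0 \text{ for all } i\}$. An element of a finitely generated cone is a non-negative combination of linearly independent generators \cite[Chapter 7]{Sch86}.
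	\item[(c)] The principal congruence subgroups $J$ of $G(F)$ form a neighborhood basis of $1$. With $J^+ := J \cap B(F)$ and $J^- := J \cap U^-(F)$, they satisfy
	\begin{equation}\label{eqn:Iwahori}
		J = J^- J^+, \qquad t^{-1} J^+ t \subset J^+, \qquad t J^- t^{-1} \subset J^-
	\end{equation}
	for $t = \eta(\varpi)$ with $\eta$ anti-dominant \cite[\S 1.4]{Ca95}.
	\item[(d)] The stabilizers in an affine homogeneous $G$-space have reductive identity component (Matsushima's criterion, \cite[Theorem 3.8]{Ti11}).
\end{enumerate}

\section{Geometric background}\label{sec:geometric}

The wavefront assumption is not needed until \S\ref{sec:Cartan}.

\subsection{Local structure}

Every rational $B$-eigenfunction on the affine variety $X^+$ is a quotient of regular ones, because its ideal of denominators is $B$-stable and so contains an eigenvector. As $B$ is split, the eigenspaces in $\bar{F}[X^+]$ are defined over $F$. By lifting a basis of $\Xi$, we may thus choose eigenfunctions $h_\nu \in F(X^+)^\times$ of weight $\nu \in \Xi$ with $h_{\nu + \nu'} = h_\nu h_{\nu'}$. We may also choose generators $\chi_1, \ldots, \chi_n$ of $\Xi$ such that each $h_i := h_{\chi_i}$ is regular. Put
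\[ \chi := \chi_1 + \cdots + \chi_n, \qquad h := h_\chi = h_1 \cdots h_n, \qquad \mathring{X} := \{h \neq 0\} \subset X^+. \]

Let $P = L U_P \supset B$ be the parabolic subgroup whose Levi factor $L \supset A$ has the roots $\alpha$ with $\angles{\chi, \check{\alpha}} = 0$. The $\chi_i$ are dominant, so each of them is orthogonal to the coroots of $L$. Hence the $h_i$, and with them all the $h_\nu$, are $P$-eigenfunctions. They are invertible on $\mathring{X}$. Define
\[ \Phi: \mathring{X} \to \mathfrak{g}^*, \qquad \Phi(y)(Z) := \frac{(Zh)(y)}{h(y)}. \]

\begin{lemma}\label{prop:local-structure}
	There is a closed $A$-stable $F$-subvariety $S \subset \mathring{X}$ with the following properties.
	\begin{enumerate}
		\item[\rm(i)] The action map $S \times U_P \to \mathring{X}$ is an isomorphism, and the $U_P$-component of $y$ is a polynomial function of $\Phi(y)$.
		\item[\rm(ii)] The $h_\nu|_S$, for $\nu \in \Xi$, form a basis of $F[S]$. Thus $S$ is identified with the torus $\Hom(\Xi, \Gm)$, and $\mathring{X}$ is the open $B$-orbit.
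	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $\dot{\chi} \in \mathfrak{g}^*$ equal $\dd\chi$ on $\mathfrak{a}$ and vanish on the root spaces. It is $L$-invariant. Since $h$ is a $P$-eigenfunction, $\Phi$ takes values in $\dot{\chi} + \mathfrak{p}^\perp$, and $\Phi(yp) = \Phi(y) \circ \Ad(p)$ for $p \in P$.

	Consider the orbit map $U_P \to \dot{\chi} + \mathfrak{p}^\perp$, $u \mapsto \dot{\chi} \circ \Ad(u)$. We have $\dot{\chi}([\mathfrak{g}_\alpha, \mathfrak{g}_{-\alpha}]) \neq 0$ for every root $\alpha$ of $U_P$. So the stabilizer has zero Lie algebra, and being unipotent in characteristic zero, it is trivial. The orbit is closed by (a), and has dimension $\dim U_P = \dim \mathfrak{p}^\perp$. The orbit map is therefore an isomorphism.

	Put $S := \Phi^{-1}(\dot{\chi})$, which is $L$-stable, and define $u(y) \in U_P$ by $\Phi(y) = \dot{\chi} \circ \Ad(u(y))$. Then $y \mapsto (y\, u(y)^{-1}, u(y))$ is inverse to the action map. This proves (i).

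	By (i), restriction identifies $F[\mathring{X}]^{U_P}$ with $F[S]$. The highest weight vectors of this $L$-module are $B$-eigenfunctions, hence multiples of the $h_\nu$, and each of them spans an $L$-stable line. Complete reducibility gives $F[S] = \bigoplus_\nu F h_\nu|_S$. Finally, $A$ acts on $S$ through the surjection $A \to \Hom(\Xi, \Gm)$, so $B$ is transitive on $\mathring{X}$.
\end{proof}

Define $\HC: S(F) \to \Hom(\Xi, \Z) \subset \mathcal{Q}$ by $\angles{\nu, \HC(s)} = -\log |h_\nu(s)|$. The inverse image of a bounded set is compact, and $\HC(s\, \eta(\varpi)) = \HC(s) + \bar{\eta}$ for $\eta \in X_*(A)$.

\subsection{Invariant valuations}

Let $M \subset F[X^+]$ be the finite-dimensional $G$-module generated by $h$. Its image in $F[S]$ is $A$-stable, so
\begin{equation}\label{eqn:Sigma}
	M|_S = \bigoplus_{\mu \in \Sigma} F h_\mu|_S
\end{equation}
for a finite subset $\Sigma \subset \Xi$.

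\begin{lemma}\label{prop:valuation}
	If $a \in \mathcal{Q}$ satisfies $\angles{\mu - \chi, a} \geq 0$ for all $\mu \in \Sigma$, then $a \in \mathcal{V}$.
\end{lemma}
\begin{proof}
	After scaling, $a$ is integral. Let $\gamma: \Gm \to S$ be the curve with $h_\nu(\gamma(z)) = z^{\angles{\nu, a}}$. For nonzero $\psi \in \bar{F}[X^+]$, the function $(z, g) \mapsto \psi(\gamma(z) g)$ is a nonzero element of $\bar{F}[G][z, z^{-1}]$, since $X^+$ is homogeneous. Let $w(\psi)$ be its order at $z = 0$. As $\bar{F}[G]$ is a domain, $w$ extends to a valuation of $\bar{F}(X^+)$. It is $G$-invariant and trivial on constants.

	Specializing to $g = 1$ gives $w(h_i) \leq \angles{\chi_i, a}$ for each $i$. On the other hand, \eqref{eqn:Sigma} shows that $h(\gamma(z) g) = (gh)(\gamma(z))$ is, for every $g$, a linear combination of the $z^{\angles{\mu, a}}$ with $\mu \in \Sigma$. Hence
	\[ \sum_i w(h_i) = w(h) \geq \angles{\chi, a} = \sum_i \angles{\chi_i, a}. \]
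	Thus $w(h_i) = \angles{\chi_i, a}$ for all $i$, and $a$ is the element of $\mathcal{Q}$ defined by $w$.
\end{proof}

\subsection{Cartan decomposition}\label{sec:Cartan}

Choose cocharacters $\eta_1, \ldots, \eta_m$ which generate the anti-dominant chamber as a cone, and put $t_j := \eta_j(\varpi)$.

\begin{proposition}\label{prop:Cartan}
	Assume that $X^+$ is wavefront. There exist compact subsets $\Omega \subset \mathring{X}(F)$ and $K \subset G(F)$, and a constant $c > 0$, such that every $x \in X^+(F)$ can be written as
	\[ x = \omega\, t_{j_1} \cdots t_{j_l}\, k, \qquad \omega \in \Omega, \quad k \in K, \quad 0 \leq l \leq c \log\|x\|. \]
\end{proposition}
\begin{proof}
	All bounds and compact sets below are independent of $x$.

	\emph{Step 1: choose a pivot.} By Zariski density there are $g_1, \ldots, g_d \in G(F)$ such that the $g_i h$ span $M$. Given $x$, choose $g \in \{g_1, \ldots, g_d\}$ for which $|h(xg)|$ is largest, and put $y := xg$. For $\psi \in M$, the function $g\psi$ is a linear combination of the $g_i h$, and $\psi(y) = (g\psi)(x)$. Therefore
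	\begin{equation}\label{eqn:pivot}
		|\psi(y)| \lesssim |h(y)|, \quad \text{uniformly for $\psi$ in a compact subset of $M$}.
	\end{equation}
	The common zero locus of $M$ is a proper $G$-stable subset of $X^+$, hence empty. So $\sum_i \psi_i \cdot (g_i h) = 1$ for some $\psi_i \in F[X^+]$. Evaluating at $x$ gives $|h(y)| \geq \|x\|^{-c_1}$, and in particular $y \in \mathring{X}(F)$. Also $|h_i(y)| = |(g h_i)(x)| \leq \|x\|^{c_2}$. Since $h = h_1 \cdots h_n$, these two estimates yield
	\begin{equation}\label{eqn:size}
		\bigl| \log|h_i(y)| \bigr| \lesssim \log\|x\|, \qquad i = 1, \ldots, n.
	\end{equation}

	\emph{Step 2: remove the unipotent part.} Write $y = su$ with $s \in S(F)$ and $u \in U_P(F)$. Since $\mathfrak{g}h \subset M$, the estimate \eqref{eqn:pivot} shows that $\Phi(y)$ is bounded. By Lemma \ref{prop:local-structure}(i), $u$ lies in a compact subset $\mathcal{U}$ of $U_P(F)$. For $\mu \in \Sigma$ choose $\psi_\mu \in M$ which agrees with $h_\mu$ on $S$. Applying \eqref{eqn:pivot} once more,
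	\[ |h_\mu(s)| = |(u^{-1} \psi_\mu)(y)| \lesssim |h(y)| = |h_\chi(s)|. \]
	This means that, for some integer $c_3$,
	\begin{equation}\label{eqn:polyhedron}
		\angles{\mu - \chi, \HC(s)} \geq -c_3, \qquad \mu \in \Sigma.
	\end{equation}
	Moreover $h_i(s) = h_i(y)$, so \eqref{eqn:size} gives $|\HC(s)| \lesssim \log\|x\|$ for any norm on $\mathcal{Q}$.

	\emph{Step 3: extract the word.} By \eqref{eqn:polyhedron}, (b) and Lemma \ref{prop:valuation}, the element $\HC(s)$ lies at a bounded distance from some $a \in \mathcal{V}$. As $X^+$ is wavefront, $a = \sum_j a_j \bar{\eta}_j$ with $a_j \geq 0$. By (b) we may assume that the $\bar{\eta}_j$ with $a_j > 0$ are linearly independent. Only finitely many such families exist, so $\sum_j a_j \lesssim |a| \lesssim \log\|x\|$.

	Put $t := \prod_j t_j^{\lfloor a_j \rfloor}$. Then $\HC(s t^{-1})$ is bounded, so $\omega := s t^{-1}$ lies in a compact subset $\Omega$ of $S(F)$. We obtain $x = \omega \cdot t \cdot u g^{-1}$, and we may take $K := \bigcup_i \mathcal{U} g_i^{-1}$.
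\end{proof}

\begin{example}
	Let $X^+ = \mathrm{GL}(n)$ under two-sided translation, and let $h_1, \ldots, h_n$ be the leading principal minors. Then $S$ is the diagonal torus, and $y = su$ is the factorization of a matrix into lower unipotent, diagonal and upper unipotent factors. Steps 1 and 2 are a form of Gaussian elimination with pivoting, in which a large pivot keeps the unipotent factors bounded.
\end{example}

\section{Analytic background}\label{sec:analytic}

From now on $X^+$ is wavefront, and $\Omega$, $K$, $c$ are as in Proposition \ref{prop:Cartan}.

Let $H$ be the stabilizer of a point of $X^+(F)$. By (d), the character $\det \Ad_H$ is trivial on $H^\circ$, hence of finite order. So $H(F)$ is unimodular, as is $G(F)$. Each $G(F)$-orbit in $X^+(F)$ is open and therefore carries an invariant positive density. Choosing one on each orbit, we get an invariant density $\dd x$ on $X^+(F)$, with measure $\mes$. We divide half-densities by $(\dd x)^{1/2}$. In this way $\varphi(v)$ becomes a locally constant function, for $\varphi \in \mathcal{N}_\pi$, and $\varphi(v)(xg) = \varphi(\pi(g) v)(x)$.

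\subsection{Growth of coefficients}

Let $\pi$ be admissible of finite length. For a compact subgroup $J$ of $G(F)$, denote by $e_J$ the operator on $V_\pi$ of averaging over $J$.

\begin{lemma}\label{prop:Hecke}
	For every $v \in V_\pi$ there is a congruence subgroup $J$ fixing $\pi(K)v$ such that the endomorphisms $T_j := e_J \pi(t_j)$ of $V_\pi^J$ satisfy
	\begin{equation}\label{eqn:Hecke}
		\varphi(v)(\omega\, t_{j_1} \cdots t_{j_l}\, k) = \varphi\bigl( T_{j_1} \cdots T_{j_l}\, \pi(k) v \bigr)(\omega)
	\end{equation}
	for all $\varphi \in \mathcal{N}_\pi$, $\omega \in \Omega$, $k \in K$ and all sequences $j_1, \ldots, j_l$.
\end{lemma}
\begin{proof}
	The set $\pi(K)v$ is finite, so some congruence subgroup $J_0$ fixes it pointwise. For $\omega \in \mathring{X}(F)$ the orbit map $B(F) \to X^+(F)$ is submersive, hence $\omega J_0^+$ is compact and open in $X^+(F)$. Finitely many of these orbits meet $\Omega$. Choose a congruence subgroup $J \subset J_0$ which preserves each of them. Then $\omega J \subset \omega J_0^+$ for all $\omega \in \Omega$.

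	By \eqref{eqn:Iwahori}, the space $W$ of $J_0^+$-fixed vectors is stable under every $\pi(t_j)$. Thus it contains $w := \pi(t_{j_1} \cdots t_{j_l} k) v$. The function $\varphi(w)$ is then constant on $\omega J$, so the left-hand side of \eqref{eqn:Hecke} equals
	\[ \varphi(w)(\omega) = \varphi(e_J w)(\omega). \]
	For any $w' \in W$ we have $e_J w' = e_{J^-} e_{J^+} w' = e_{J^-} w'$. Since $t_j J^- t_j^{-1} \subset J$, it follows that
	\[ T_j e_J w' = e_J \pi(t_j) e_{J^-} w' = e_J \pi(t_j) w'. \]
	Using this $l$ times gives $e_J w = T_{j_1} \cdots T_{j_l}\, \pi(k) v$.
\end{proof}

\begin{proposition}\label{prop:growth}
	There is $N \geq 0$ such that $|\varphi(v)(x)| \lesssim \|x\|^N$ on $X^+(F)$ for every $\varphi \in \mathcal{N}_\pi$ and $v \in V_\pi$. The implied constant may depend on $\varphi$ and $v$.
\end{proposition}
\begin{proof}
	First fix $v$, and take $J$ as in Lemma \ref{prop:Hecke}. Choose a norm on the finite-dimensional space $V_\pi^J$, and let $Q \geq 1$ bound the operator norms of $T_1, \ldots, T_m$. The linear forms $w \mapsto \varphi(w)(\omega)$ on $V_\pi^J$ are uniformly bounded for $\omega \in \Omega$. Proposition \ref{prop:Cartan} and \eqref{eqn:Hecke} now give
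	\[ |\varphi(v)(x)| \lesssim Q^{c \log\|x\|} = \|x\|^{c \log Q}, \]
	with an exponent independent of $\varphi$.

	Let $N$ be the largest of these exponents as $v$ runs through a finite generating set of $\pi$. The vectors satisfying the bound with exponent $N$ form a subspace, which is $G(F)$-stable because $\|xg\| \lesssim \|x\|$. So it is all of $V_\pi$.
\end{proof}

\subsection{Growth of volumes}

\begin{proposition}\label{prop:volume}
	There are constants $c', N' > 0$ such that $\mes\{x \in X^+(F) : \|x\| \leq R\} \leq c' R^{N'}$ for all $R \geq q$.
\end{proposition}
\begin{proof}
	Put $D := K \cup \{1, t_1, \ldots, t_m\}$ and $l := \lfloor c \log R \rfloor + 1$. By Proposition \ref{prop:Cartan}, the set in question lies in $\Omega D^l$. Fix a compact open subgroup $J$, and cover the compact set $DJ$ by $Q$ cosets of the form $Jg$. By induction, $D^l J$ is covered by $Q^l$ such cosets. Since $\mes$ is invariant, $\mes(\Omega D^l) \leq Q^l \mes(\Omega J)$, which is a bound of the required form.
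\end{proof}

\section{Proof of convergence}\label{sec:convergence}

\begin{proof}[Proof of Theorem \ref{prop:main}]
	Take $N$ and $N'$ from Propositions \ref{prop:growth} and \ref{prop:volume}, and fix $\kappa > N + N'/2$. Let $C \subset X(F)$ be compact. Every element of $F[X]$ is bounded on $C$, so $\|x\| \lesssim |(f_1 \cdots f_r)(x)|^{-1}$ on $C \cap X^+(F)$. If $\Re(\lambda_i) \geq \kappa$ for all $i$, then on this set
	\[ \prod_{i=1}^r |f_i(x)|^{\Re(\lambda_i)} \lesssim |(f_1 \cdots f_r)(x)|^\kappa \lesssim \|x\|^{-\kappa}. \]
	Hence the integral of the squared modulus of $|f|^\lambda \varphi(v)$ over $C \cap X^+(F)$ is at most a constant times
	\[ \int_{X^+(F)} \|x\|^{2N - 2\kappa} \dd x \;\leq\; c' \sum_{i \geq 1} q^{(2N - 2\kappa + N') i} \;<\; +\infty. \]
	For the last assertion of the theorem, let $C$ be the closure of the support of $\xi$ and apply the Cauchy--Schwarz inequality.
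\end{proof}

\begin{remark}
	The finiteness of $\dim \mathcal{N}_\pi$, due to \cite[Theorem 5.1.5]{SV17}, is an input in \cite{Li15}. In the present affine setting it is a by-product. Indeed, by \eqref{eqn:Hecke} the function $\varphi(v)$ is determined by the numbers $\varphi(w)(\omega)$, where $w$ runs through a basis of $V_\pi^J$ and $\omega$ through representatives of the finitely many $J$-orbits meeting $\Omega$. Apply this to a finite generating set of $\pi$.
\end{remark}

\begin{remark}
	The wavefront assumption was used only in Step 3 of Proposition \ref{prop:Cartan}, to lift an element of $\mathcal{V}$ to the anti-dominant chamber. We make no claim for spaces which are not wavefront.
\end{remark}

\end{document}
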